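\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\def\ot{\otimes}
\def\tr{{\rm Tr}\,}
\def\bra{\langle}
\def\ket{\rangle}
\def\half{\tfrac12}
\def\C{{\bf C}}
\def\ca{{\cal A}}
\def\cb{{\cal B}}
\def\cc{{\cal C}}
\def\ce{{\cal E}}
\def\cf{{\cal F}}
\def\cg{{\cal G}}
\def\ck{{\cal K}}
\def\cm{{\cal M}}
\def\cn{{\cal N}}
\def\cs{{\cal S}}
\def\pf{\noindent{\bf Proof:} ~}
\def\qed{\quad{\bf QED}\medskip}

\title{\Large Equality in the Joint Convexity of Quasi-Entropies:\\ the Exact Condition on the Representing Measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jen\v{c}ov\'a and Ruskai showed that the conditions for equality in the theorems of Lieb and Ando on $\tr K^*A^pKB^{1-p}$ do not depend on $p\in(0,2)$. We determine exactly which operator convex functions $g$ give these same conditions for the associated quasi-entropy. For $d\times d$ matrices, $d\ge2$, it is necessary and sufficient that the representing measure of $g$ have at least $d+1$ points in its support. Earlier sufficient conditions required on the order of $d^2$ points. We also find the exact threshold for rectangular $K$, and give a block decomposition of all cases of equality for arbitrary $K$. It follows that a channel with $d$-dimensional output is reversible on a pair of states if it preserves one $f$-divergence with $d+1$ support points, and that $d-1$ points are not enough. A single $f$-divergence detects reversibility in all dimensions if and only if $f$ is not rational.
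\end{abstract}

\section{Introduction}

\subsection{Background}

For an operator convex function $g$ on $(0,\infty)$, Petz's quasi-entropy \cite{Pz1}
\begin{equation}\label{Jdef}
J_g(K,A,B)=\tr\sqrt B\,K^*g(L_AR_B^{-1})(K\sqrt B)
\end{equation}
is jointly convex in $A,B>0$. The functions $g_p(x)=(x-x^p)/p(1-p)$ and $g_1(x)=x\log x$ give Lieb's concavity theorem \cite{Lb}, Ando's convexity theorem \cite{An} and the convexity of relative entropy. Jen\v{c}ov\'a and Ruskai \cite{JR} proved that, for each $p\in(0,2)$, the equality
$J_{g_p}(K,A,B)=\sum_jJ_{g_p}(K,A_j,B_j)$, with $A=\sum_jA_j$ and $B=\sum_jB_j$, holds if and only if
\begin{equation}\label{cocycle}
A_j^{it}KB_j^{-it}=A^{it}KB^{-it}\qquad\hbox{for all $j$ and all real $t$.}
\end{equation}
They described the solutions of \eqref{cocycle} for unitary $K$. They also noted that their argument covers other $g$ whose representing measure has full support.

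How much of the support is needed? Write $n(g)$ for the number of its points. For $K=I$ and a quantum channel, Hiai, Mosonyi, Petz and B\'eny \cite{HMPB,HM} showed that it suffices for $n(g)$ to be at least the number of distinct eigenvalues of the input and output relative modular operators taken together. The state-independent form of this condition is $n(g)\ge d_{\rm in}^2+d_{\rm out}^2$ \cite[Theorem 3]{Je}. Equality for general $K$ has been studied by Vershynina \cite{Ve} and Hiai \cite{Hi}, and a support condition appears again in the recent work of Capel and Costa Rico \cite{CC}. Some condition is necessary: the conclusion fails for $x^2$ \cite[Remark 5.4]{HMPB} and for $(1+x)^{-1}$ \cite[Example 1]{Je}. Both have $n(g)=1$. We know of no earlier result in the range between one point and the spectral bound.

We close this gap. For $K$ of size $d\times d'$ put
\begin{equation}\label{Ndef}
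N(d,d')=\begin{cases}d+1& d=d'\ge2\\ \max(d,d')&\hbox{otherwise.}\end{cases}
\end{equation}
Our main result is that $J_g$ has the equality conditions \eqref{cocycle} for all $K,A_j,B_j$ of these sizes \emph{if and only if} $n(g)\ge N(d,d')$. The positions and weights of the points play no role, and neither does the number of summands.

The earlier sufficient conditions ask that certain resolvents of the relative modular operator span a space whose dimension can be $dd'$. We ask only that a related family of matrices generate the right \emph{algebra}. The new ingredient is a bound on how long such an algebra can keep growing (Lemma~\ref{lem:key}). The reduction of equality to a resolvent equation follows \cite{JR}. The passage from an invariant algebra to a block decomposition uses the method of \cite{HJPW,MP}, together with Connes' $2\times2$ matrix trick.

Section~\ref{sect:quasi} reduces equality to a linear equation. Section~\ref{sect:eq} proves the main result and describes the solutions for arbitrary $K$. Section~\ref{sect:I} treats $K=I$ and quantum channels, and Section~\ref{sect:CL} the trace function of Carlen and Lieb. Lemma~\ref{lem:key} is proved in the Appendix.

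\subsection{Notation and conventions}

The space $M_{d,d'}$ of $d\times d'$ matrices carries the inner product $\bra X,Y\ket=\tr X^*Y$, and $M_d=M_{d,d}$. For $A>0$ in $M_d$ and $B>0$ in $M_{d'}$ we write $L_AX=AX$, $R_BX=XB$ and $\Delta=L_AR_B^{-1}$. The operator $\Delta$ is positive definite on $M_{d,d'}$, and $\Delta^sX=A^sXB^{-s}$. We use two subspaces of $M_{d,d'}$:
\begin{enumerate}
\item[a)] $\ck(Y)=\{f(\Delta)Y: f \hbox{ any function on }(0,\infty)\}$, which is the span of the matrices $\Delta^kY$, $k\ge0$;
\item[b)] $\ce(a,b)=\{X:\ aX=(\Delta X)\,b\}$, for Hermitian $a\in M_d$ and $b\in M_{d'}$.
\end{enumerate}
Note that $\ce(A,B)=M_{d,d'}$. Subalgebras of $M_D$ contain $I$, but are closed under adjoints only when called $*$-algebras. A prime on an algebra denotes its commutant. Since $J_g$ is homogeneous in $(A,B)$, joint convexity is the same as subadditivity.

\section{Quasi-entropies and their representing measures}\label{sect:quasi}

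\subsection{A variational formula}

Every operator convex function on $(0,\infty)$ has a unique representation
\begin{equation}\label{rep}
g(x)=c_0+c_1x+\int_{[0,1]}\frac{(x-1)^2}{(1-u)x+u}\,d\nu_g(u)
\end{equation}
with $\nu_g$ a finite positive measure. This is the formula of Lesniewski and Ruskai \cite{LesR}, see \cite[Section 2.2]{HM}, after the substitution $u=s/(1+s)$. We set
\[
T_g={\rm supp}\,\nu_g,\qquad n(g)=|T_g| .
\]
Up to this substitution $T_g$ is the support used in \cite{HMPB,HM}, except that terms in $1/x$ and $x^2$ count as the points $u=0$ and $u=1$. By Stieltjes inversion, $n(g)<\infty$ if and only if $g$ is rational. In particular $n(g_p)=\infty$ for $p\in(0,2)$.

If $K_{kl}$ are the entries of $K$ in eigenbases of $A$ and $B$, with eigenvalues $\lambda_k$ and $\mu_l$, then
\begin{equation}\label{spectral}
J_g(K,A,B)=\sum_{k,l}\mu_l\,g(\lambda_k/\mu_l)\,|K_{kl}|^2 .
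\end{equation}
As in \cite{Hi}, this defines $J_g\in(-\infty,\infty]$ for all $A,B\ge0$. One reads $\mu g(\lambda/\mu)$ as $\mu g(0^+)$ if $\lambda=0$ and as $\lambda g'(\infty)$ if $\mu=0$, with $0\cdot\infty=0$. Define
\begin{equation}\label{var}
j_u(K,A,B)=\sup_Z\Big\{2\,{\rm Re}\,\bra Z,AK-KB\ket-\bra Z,(1-u)AZ+uZB\ket\Big\}.
\end{equation}
Maximizing entry by entry in the same bases gives
\begin{equation}\label{Jint}
J_g(K,A,B)=c_0\tr KBK^*+c_1\tr K^*AK+\int_{[0,1]}j_u(K,A,B)\,d\nu_g(u).
\end{equation}
This is a variational form of the completion of squares in the appendix of \cite{JR}.

\subsection{Monotonicity under partial traces}\label{sect:mono}

Let $\ca\in M_d\ot M_m$ and $\cb\in M_{d'}\ot M_m$ be positive semi-definite, with marginals $A={\rm Tr}_2\,\ca$ and $B={\rm Tr}_2\,\cb$. We study equality in
\begin{equation}\label{mono}
J_g(K,A,B)\le J_g(K\ot I,\ca,\cb).
\end{equation}
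For block diagonal $\ca=\sum_jA_j\ot|j\ket\bra j|$ and $\cb=\sum_jB_j\ot|j\ket\bra j|$ this becomes
\begin{equation}\label{conv}
J_g(K,A,B)\le\sum_jJ_g(K,A_j,B_j).
\end{equation}
When $A,B>0$, put
\[
X_u=\big((1-u)\Delta+u\big)^{-1}K,\qquad u\in[0,1].
\]

\begin{prop}\label{prop:crit}
Let $A,B>0$. Then \eqref{mono} holds, with equality if and only if
\begin{equation}\label{basic}
\ca\,(X\ot I)=(\Delta X\ot I)\,\cb
\end{equation}
for $X=X_u$ and all $u\in T_g$. In particular, equality holds in \eqref{conv} if and only if $X_u\in\ce(A_j,B_j)$ for all $j$ and all $u\in T_g$.
\end{prop}

\pf The expression in \eqref{var} is concave in $Z$. Hence $Z$ is a maximizer exactly when it is a critical point, that is, when
\[
A\big(K-(1-u)Z\big)=(K+uZ)B .
\]
The matrix $Z_u=(\Delta-1)X_u$ solves this equation, since $K-(1-u)Z_u=X_u$ and $K+uZ_u=\Delta X_u$. The trial matrix $Z_u\ot I$ for $j_u(K\ot I,\ca,\cb)$ gives the value $j_u(K,A,B)$. So $j_u(K\ot I,\ca,\cb)\ge j_u(K,A,B)$, with equality exactly when $Z_u\ot I$ is a critical point. This is \eqref{basic} for $X_u$.

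The linear terms in \eqref{Jint} depend only on the marginals. Thus \eqref{mono} holds, with equality if and only if $X_u$ satisfies \eqref{basic} for $\nu_g$-almost every $u$. The set of such $u$ is closed, so it has full measure if and only if it contains $T_g$. \qed

Singular marginals reduce to this case, which is one reason to allow rectangular $K$. Let $P$ and $Q$ be the support projections of $A$ and $B$. Then $\ca$ and $\cb$ are supported in $P\ot I$ and $Q\ot I$. By \eqref{spectral}, replacing $K$ with $PKQ$ removes the same quantity
\begin{equation}\label{sing}
g'(\infty)\,\tr Q^\perp K^*AKQ^\perp+g(0^+)\,\tr P^\perp KBK^*P^\perp
\end{equation}
from both sides of \eqref{mono}. If $J_g(K,A,B)<\infty$, the question of equality is therefore unchanged when we pass to $PKQ$, regarded as a map from the range of $B$ to the range of $A$.

\section{Equality for joint convexity of $J_g(K,A,B)$}\label{sect:eq}

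\subsection{Stable subalgebras}

Fix $\omega>0$ and a Hermitian $h$ in $M_D$, and let $\alpha_s(x)=\omega^sx\omega^{-s}$ for real $s$. Call an algebra $\cc$ \emph{stable} if $\alpha_1(\cc)=\cc$. The map $\alpha_1$ is a positive definite operator on $M_D$, and $\alpha_s=\alpha_1^s$ is a polynomial in it. So a stable algebra is invariant under every $\alpha_s$. Moreover $\alpha_s(x)^*=\alpha_{-s}(x^*)$, which gives the following test:
\begin{equation}\label{test}
\hbox{if $\cc$ and one of $\alpha_{\pm1/2}(\cc)$ are $*$-algebras, then $\cc$ is stable.}
\end{equation}

For $l\ge1$ let $\cc_l$ be the algebra generated by the $l$ matrices
\[
\alpha_s(h),\qquad s\in S_l=\{-\tfrac{l-1}2,\,-\tfrac{l-3}2,\,\ldots,\,\tfrac{l-1}2\}.
\]
It is a $*$-algebra, because $S_l=-S_l$. The algebra $\cc_{l+1}$ is generated by $\alpha_{1/2}(\cc_l)$ and $\alpha_{-1/2}(\cc_l)$. Consequently, if $\cc_l$ is stable, then it contains every $\alpha_s(h)$ and equals every later $\cc_{l'}$.

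\begin{lemma}\label{lem:key}
If $D\ge2$, then either $\cc_{D-1}$ is stable or $\cc_D=M_D$. In particular, $\cc_D$ is stable for every $D\ge1$.
\end{lemma}

The proof is in the Appendix. For block diagonal data the bound improves from $d+d'$ to $N(d,d')$.

\begin{lemma}\label{lem:two}
If $\omega$ and $h$ belong to $M_d\oplus M_{d'}$, then $\cc_{N(d,d')}$ is stable.
\end{lemma}

\pf The images $\cf_l\subseteq M_d$ and $\cg_l\subseteq M_{d'}$ of $\cc_l$ under the two coordinate maps are the algebras built in the same way from the blocks of $\omega$ and $h$. Each coordinate map sends a simple summand of $\cc_l$ either to zero or isomorphically onto a simple summand of the image. Distinct summands have distinct non-zero images. So each simple summand $\cs$ of $\cc_l$ is a summand of $\cf_l$, a summand of $\cg_l$, or the graph of an isomorphism from a summand $\cf$ of $\cf_l$ onto a summand $\cg$ of $\cg_l$. (This is Goursat's lemma.)

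We claim that \emph{if $\cf_l$ and $\cg_l$ are stable, then so is $\cc_{l+1}$.} By continuity in $s$, the automorphisms $\alpha_s$ preserve each simple summand of $\cf_l$ and of $\cg_l$. Hence $\cc_{l+1}$ is the direct sum, over $\cs$, of the algebras generated by $\alpha_{1/2}(\cs)$ and $\alpha_{-1/2}(\cs)$. If these two coincide, then $\cs$ is invariant and they both equal $\cs$. If not, they are the graphs of two different isomorphisms $\cf\to\cg$, and the algebra they generate contains an element $0\oplus y$ with $y\ne0$. The elements $y$ for which it contains $0\oplus y$ form an ideal in the simple algebra $\cg$. So this algebra is all of $\cf\oplus\cg$, which is invariant. This proves the claim.

If $d=d'\ge2$, apply the claim with $l=d$, using Lemma~\ref{lem:key}. If $d=d'=1$, there is nothing to prove. By symmetry it remains to treat $d<d'$. Then $\cf_{d'-1}$ is stable. If $\cg_{d'-1}$ is stable too, the claim applies with $l=d'-1$. Otherwise $\cg_{d'}=M_{d'}$, which is not isomorphic to any summand of $\cf_{d'}\subseteq M_d$. No graph can then occur, so $\cc_{d'}=\cf_{d'}\oplus M_{d'}$, which is stable. \qed

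\begin{prop}\label{prop:prop}
Let $A,B>0$, let $a,b$ be Hermitian, and put $N=N(d,d')$. If $\Delta^kY\in\ce(a,b)$ for $k=0,\ldots,N-1$, then $\ck(Y)\subseteq\ce(a,b)$.
\end{prop}

\pf Put $\hat a=A^{-1/2}aA^{-1/2}$ and $\hat b=B^{-1/2}bB^{-1/2}$. Then $X\in\ce(a,b)$ if and only if $\hat a\,(\Delta^{1/2}X)=(\Delta^{1/2}X)\,\hat b$. With $V=\Delta^{N/2}Y$ and $s=\frac{N-1}2-k$, it follows that $\Delta^kY\in\ce(a,b)$ if and only if
\begin{equation}\label{inter}
(A^s\hat aA^{-s})\,V=V\,(B^s\hat bB^{-s}).
\end{equation}
Take $\omega=A\oplus B$ and $h=\hat a\oplus\hat b$. The hypothesis is \eqref{inter} for $s\in S_N$, so the algebra $\{x\oplus y:xV=Vy\}$ contains $\cc_N$. By Lemma~\ref{lem:two} it contains every $\alpha_s(h)$. Hence \eqref{inter} holds for all $s$, and $\Delta^kY\in\ce(a,b)$ for all $k$. \qed

\subsection{Equality conditions for arbitrary $K$}

For a set $T\subseteq[0,1]$ of $n<\infty$ points, let
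\[
q_T(x)=\prod_{u\in T}\big((1-u)x+u\big).
\]
The $n$ polynomials $q_T(x)/((1-u)x+u)$, $u\in T$, are a basis of the polynomials of degree less than $n$. To see that they are independent, homogenize them to degree $n-1$ and evaluate at the points $(u,u-1)$. Therefore, if $K=q_T(\Delta)Y$, then
\begin{equation}\label{span}
{\rm span}\{X_u:u\in T\}={\rm span}\{\Delta^kY:0\le k<n\},\qquad \ck(K)=\ck(Y).
\end{equation}
The second identity holds because $q_T>0$ on $(0,\infty)$.

\begin{thm}\label{thm:main}
Let $n(g)\ge N(d,d')$ and $K\in M_{d,d'}$, and let $\ca,\cb\ge0$ have marginals $A,B>0$. The following are equivalent.

a) Equality holds in \eqref{mono} for $g$.

b) Equality holds in \eqref{mono} for every operator convex function.

c) Equation \eqref{basic} holds for every $X\in\ck(K)$.

d) There are orthogonal decompositions $\C^d=\bigoplus_iE_i\ot G_i$ and $\C^{d'}=\bigoplus_iF_i\ot G_i$, in which one of $E_i,F_i$ may be zero, such that
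\[
K=\bigoplus_iK^{(i)}\ot I_{G_i},\qquad\ca=\bigoplus_iA^{(i)}\ot D^{(i)},\qquad\cb=\bigoplus_iB^{(i)}\ot D^{(i)} .
\]
Here $K^{(i)}:F_i\to E_i$, $A^{(i)}>0$ acts on $E_i$, $B^{(i)}>0$ acts on $F_i$, and $D^{(i)}\ge0$ acts on $G_i\ot\C^m$.
\end{thm}

\pf Proposition~\ref{prop:crit} gives (c) $\Rightarrow$ (b), and (b) $\Rightarrow$ (a) is trivial.

(a) $\Rightarrow$ (c). For $\xi\in\C^m$ define the Hermitian matrices $a_\xi=(I\ot\xi)^*\ca(I\ot\xi)$ and $b_\xi=(I\ot\xi)^*\cb(I\ot\xi)$. By polarization, $X$ satisfies \eqref{basic} if and only if $X\in\ce(a_\xi,b_\xi)$ for all $\xi$. Choose $T\subseteq T_g$ with $N=N(d,d')$ points, and put $Y=q_T(\Delta)^{-1}K$. By Proposition~\ref{prop:crit} and \eqref{span}, $\Delta^kY\in\ce(a_\xi,b_\xi)$ for $0\le k<N$. Proposition~\ref{prop:prop} now gives $\ck(K)\subseteq\ce(a_\xi,b_\xi)$ for every $\xi$.

(c) $\Rightarrow$ (d). Work on $\C^d\oplus\C^{d'}$, with $\omega=A\oplus B$ and $\tau=\ca\oplus\cb$. Let $\cm$ be the $*$-algebra generated by
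\[
\Pi=\begin{pmatrix}I&0\\0&0\end{pmatrix}\qquad\hbox{and}\qquad\hat X=\begin{pmatrix}0&X\\0&0\end{pmatrix},\quad X\in\ck(K).
\]
It is stable, because $\Delta\ck(K)=\ck(K)$. The matrices $x$ with $\tau(x\ot I)=(\alpha_1(x)\ot I)\tau$ form an algebra containing $\Pi$. This algebra contains $\hat X$ by (c), and $\hat X^*$ by the adjoint of (c) for $\Delta^{-1}X$. Hence $(\omega^{-1}\ot I)\tau$ commutes with $\cm\ot I$.

By stability $[\log\omega,\,\cdot\,]$ is a derivation of $\cm$, and every derivation of $\cm$ is inner. So $\log\omega$ is a sum of Hermitian elements of $\cm$ and $\cm'$. Exponentiating gives $\omega=\omega_0\omega_1$ with positive definite $\omega_0\in\cm$ and $\omega_1\in\cm'$. Then $(\omega_0^{-1}\ot I)\tau$ also commutes with $\cm\ot I$.

Write $\cm=\bigoplus_i{\rm End}(H_i)\ot I_{G_i}$ and $\omega_0=\bigoplus_i\omega^{(i)}\ot I_{G_i}$. We obtain $\tau=\bigoplus_i\omega^{(i)}\ot D^{(i)}$, and $D^{(i)}\ge0$ because $\tau\ge0$. The projection $\Pi\in\cm$ splits each $H_i$ as $E_i\oplus F_i$. It commutes with $\omega$ and $\omega_1$, so $\omega^{(i)}=A^{(i)}\oplus B^{(i)}$. Finally $\hat K\in\cm$ gives the form of $K$.

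(d) $\Rightarrow$ (c). The $i$-th blocks of $A$ and $B$ contain the same factor ${\rm Tr}_2D^{(i)}$. So $\Delta$ maps $\bigoplus_iX^{(i)}\ot I$ to $\bigoplus_iA^{(i)}X^{(i)}(B^{(i)})^{-1}\ot I$. Thus every element of $\ck(K)$ has this block form, and every matrix of this form satisfies \eqref{basic}. \qed

Consider \eqref{conv} with $A_j,B_j>0$. Condition (c) then says that $L_{A_j}R_{B_j}^{-1}$ agrees with $\Delta$ on $\ck(K)$, which is equivalent to \eqref{cocycle}. Condition (d) becomes
\begin{equation}\label{blocks}
K=\bigoplus_iK^{(i)}\ot I,\qquad A_j=\bigoplus_iA^{(i)}\ot D^{(i)}_j,\qquad B_j=\bigoplus_iB^{(i)}\ot D^{(i)}_j .
\end{equation}
In particular, \eqref{blocks} lists all cases of equality in the theorems of Lieb and Ando for $p\in(0,1)\cup(1,2)$, with no restriction on $K$.

If $n(g)$ is at least the number of distinct eigenvalues of $\Delta$, the span in \eqref{span} can be taken to be all of $\ck(K)$, and Proposition~\ref{prop:prop} is not needed. This is the mechanism behind the spectral bound of \cite{HMPB}. Theorem~\ref{thm:main} thus holds under whichever of the two conditions is weaker.

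\subsection{Sharpness of the threshold}\label{sect:sharp}

Call $(K,A,B,a,b)$ a \emph{witness} for $g$ if $X_u\in\ce(a,b)$ for all $u\in T_g$, but $\ck(K)\not\subseteq\ce(a,b)$. Given a witness and a small $\epsilon>0$, the matrices
\begin{equation}\label{pm}
A_{1,2}=\half(A\pm\epsilon a),\qquad B_{1,2}=\half(B\pm\epsilon b)
\end{equation}
are positive definite, with sums $A$ and $B$, and $\ce(A_j,B_j)=\ce(a,b)$. By Proposition~\ref{prop:crit} they give equality in \eqref{conv} for $g$. By Theorem~\ref{thm:main} they give strict inequality for every $g_p$, $0<p<2$.

\begin{thm}\label{thm:sharp}
If $n(g)<N(d,d')$, then there are $K\in M_{d,d'}$ and positive definite $A_1,A_2,B_1,B_2$ for which \eqref{conv} is an equality for $g$, but is strict for every $g_p$, $0<p<2$.
\end{thm}

\pf We find $A,B,a,b,Y$ such that $\Delta^kY\in\ce(a,b)$ for $0\le k\le N-2$, but $\ck(Y)\not\subseteq\ce(a,b)$. By \eqref{span}, the choice $K=q_{T_g}(\Delta)Y$ then gives a witness.

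\emph{Case 1: $d<d'$ or $d=d'=1$.} Let $A=I$, and let $B>0$ have a cyclic vector $e$. Take $a=0$ and $b=ee^*$, so that $\ce(a,b)=\{X:XB^{-1}e=0\}$. Let $Y=fv^*$, where $f\neq0$ and $v\ne0$ is orthogonal to $B^{-1}e,\ldots,B^{-(d'-1)}e$. Then $\Delta^kY=fv^*B^{-k}$ lies in $\ce(a,b)$ for $0\le k\le d'-2$. By cyclicity it does not for $k=d'-1$.

\emph{Case 2: $d>d'$.} Similarly, take $B=I$, $b=0$ and $a=ee^*$ with $e$ cyclic for $A$. Let $Y=vf^*$ with $v$ orthogonal to $e,Ae,\ldots,A^{d-2}e$.

\emph{Case 3: $d=d'\ge2$.} Let $e$ be cyclic for $B>0$, let $v\ne0$ be orthogonal to $e,Be,\ldots,B^{d-2}e$, and put $A=B+vv^*$. By induction,
\begin{equation}\label{krylov}
A^ke=B^ke\quad(0\le k\le d-1),\qquad A^de-B^de=\bra v,B^{d-1}e\ket\,v\ne0 .
\end{equation}
Take $a=A^{d/2}ee^*A^{d/2}$, $b=B^{d/2}ee^*B^{d/2}$ and $Y=A^{-d/2}B^{d/2}$. For $X=\Delta^kY$ we have
\[
aX=A^{d/2}\,ee^*A^k\,B^{d/2-k},\qquad(\Delta X)b=A^{k+1-d/2}\,B^{d-1-k}ee^*\,B^{d/2}.
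\]
For $0\le k\le d-1$ both equal $A^{d/2}ee^*B^{d/2}$, by \eqref{krylov}. If they were equal for $k=-1$, comparing ranges would give $A^de=cB^de$ for some scalar $c$. Taking the inner product with $e$ and using $v\perp e$ gives $c=1$, which contradicts \eqref{krylov}. \qed

\section{Equality conditions with $K=I$}\label{sect:I}

The $f$-divergence associated with $g$ is $S_g(\rho\|\sigma)=J_g(I,\rho,\sigma)$. Let $\rho,\sigma$ be density matrices with $\ker\sigma\subseteq\ker\rho$. A channel (a completely positive trace preserving map) $\Phi$ is \emph{reversible} on $\{\rho,\sigma\}$ if some channel maps $\Phi(\rho)$ to $\rho$ and $\Phi(\sigma)$ to $\sigma$. By Petz's theorem \cite{Pz2}, see also \cite[Theorem 5.1]{HMPB}, this happens if and only if $\Phi$ preserves their relative entropy.

We say that $g$ \emph{detects reversibility in dimension $d$} if
\[
S_g\big(\Phi(\rho)\|\Phi(\sigma)\big)=S_g(\rho\|\sigma)<\infty
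\]
implies reversibility, for all such pairs $\rho,\sigma$ and all channels with values in $M_d$. The input dimension is arbitrary.

\subsection{Reversibility of channels}

\begin{thm}\label{thm:chan}
a) If $n(g)\ge d+1$, then $g$ detects reversibility in dimension $d$.

b) If $n(g)\le d-1$ and $g(0^+)<\infty$, then it does not.

c) If $n(g)=2$ and $T_g\subset(0,1)$, then $g$ does not detect reversibility in dimension $2$.
\end{thm}

\pf (a) Write $\Phi(\cdot)={\rm Tr}_2\,W(\cdot)W^*$ with $W$ an isometry, and put $\ca=W\rho W^*$, $\cb=W\sigma W^*$. By \eqref{spectral}, $J_g(I,\ca,\cb)=S_g(\rho\|\sigma)$, so equality holds in \eqref{mono}. Pass to the supports of the marginals as in Section~\ref{sect:mono}. Their dimensions $r,r'$ satisfy $N(r,r')\le d+1$. Theorem~\ref{thm:main} then gives equality for $x\log x$, for which the terms \eqref{sing} vanish. So $\Phi$ preserves the relative entropy.

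For (b) and (c) it suffices to find $A_j,B_j$, with $\tr A=\tr B=1$, for which \eqref{conv} with $K=I$ is a finite equality for $g$ and is strict for $x\log x$. Then $\Phi={\rm Tr}_2$ and the block diagonal states of Section~\ref{sect:mono} give a counterexample.

(b) Use Case 1 of Theorem~\ref{thm:sharp} with sizes $(1,d)$ and $\tr B=1$. After rescaling, $K=\psi^*$ for a unit vector $\psi\in\C^d$. Keep the matrices $B_j$ of \eqref{pm}, and let $A_1=A_2=\half\psi\psi^*$. The compression of $I$ to the supports is $\psi^*$, and \eqref{sing} is finite both for $g$ and for $x\log x$. The claim follows.

(c) Write $q_{T_g}(x)=q_0+q_1x+q_2x^2$, where all $q_i>0$. Choose non-commuting $2\times2$ density matrices $A,B>0$ such that $C=AB^{-1}$ has determinant $q_0/q_2$. Put $a=AB^{-1}A$, $b=A$ and $Y=A^{-1}B$. One checks directly that $Y$ and $\Delta Y=I$ lie in $\ce(a,b)$. For $\Delta^2Y=C$ we have $aC=AC^*C$ and $(\Delta C)b=ACC^*$. These differ, since a normal matrix with positive spectrum is Hermitian and $AB\ne BA$. So $K=q_{T_g}(\Delta)Y$ gives a witness. By the Cayley--Hamilton theorem,
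\[
K=q_0(C^*)^{-1}+q_1I+q_2C=(q_1+q_2\tr C)\,I+q_2(C-C^*).
\]
As $C-C^*$ is traceless and anti-Hermitian, $K$ is a non-zero multiple of a unitary $U$. Now use $J_g(U,A_j,B_j)=J_g(I,A_j,UB_jU^*)$. \qed

\subsection{Faithful states}

The example in (b) has a singular state and needs $g(0^+)<\infty$. Both restrictions can be removed at the cost of a constant factor in the dimension.

\begin{thm}\label{thm:faith}
Let $1\le n(g)<\infty$ and $d\ge6n(g)$. Then there are positive definite $A_1,A_2,B_1,B_2\in M_d$, with $\tr A=\tr B=1$, for which \eqref{conv} with $K=I$ is an equality for $g$ but is strict for relative entropy. If $T_g\subset(0,1)$, then $d\ge3n(g)$ suffices.
\end{thm}

\pf Let $T=T_g\cap(0,1)$, or $T=\{\half\}$ if this set is empty, and put $n=|T|\le n(g)$. It is enough to find a witness with $K=I$ and $\tr A=\tr B$ of size $6n$, or of size $3n$ when $T=T_g$. Indeed, we can then add an identity block to each of the four matrices in \eqref{pm} and normalize.

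\emph{Step 1: interior points.} Let $B_0>0$ be a diagonal $n\times n$ matrix with distinct entries and trace $n$, and let $e_0=(1,\ldots,1)^T$. For large $\lambda$ define, on $\C^n\oplus\C^n\oplus\C^n$,
\[
B=\bigoplus_{k=1}^3\lambda^kB_0,\qquad e=\bigoplus_{k=1}^3\lambda^{k/2}e_0,\qquad A=\sum_{i=1}^3\lambda^iP_i .
\]
Here the $P_i$ are mutually orthogonal projections of rank $n$, still to be chosen. Note that $\tr A=\tr B$. Take $a=0$ and $b=ee^*$, so that $\ce(a,b)=\{X:XB^{-1}e=0\}$. This space does not contain $I$. With $K=I$ we have
\[
X_uB^{-1}e=\sum_i\lambda^{-i/2}P_i\,w_{i,u},\qquad w_{i,u}=\lambda^{i/2}\big((1-u)\lambda^i+uB\big)^{-1}e .
\]
So it suffices to arrange that $P_iw_{i,u}=0$ for $i=1,2,3$ and $u\in T$.

The $i$-th block of $w_{i,u}$ is $(1-u+uB_0)^{-1}e_0$, and its other blocks are $O(\lambda^{-1/2})$. The $n$ vectors $(1-u+uB_0)^{-1}e_0$, $u\in T$, form a basis of $\C^n$, by Cauchy's determinant formula. Hence ${\rm span}\{w_{i,u}:u\in T\}$ is the range of a $3n\times n$ matrix $W_i$ which tends, as $\lambda\to\infty$, to the embedding $\iota_i$ of the $i$-th block.

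Let $\Theta$ range over the anti-Hermitian $3\times3$ block matrices with zero diagonal blocks. With indices taken mod $3$, consider the equations
\[
\iota_{i+1}^*\,\exp(\Theta)\,W_i=0,\qquad i=1,2,3 .
\]
They hold at $\Theta=0$, $W_i=\iota_i$. The derivative in $\Theta$ at this point is $\Theta\mapsto(\Theta_{21},\Theta_{32},\Theta_{13})$, which is a real linear bijection onto $M_n^3$. By the implicit function theorem there is a solution $\Theta$ for all large $\lambda$. The projections $P_i=\exp(-\Theta)\,\iota_{i+1}\iota_{i+1}^*\exp(\Theta)$ satisfy $P_iW_i=0$. If $T=T_g$, we have a witness.

\emph{Step 2: the endpoints.} Let $A_j,B_j$ be given by \eqref{pm} for the data of Step 1. Thus $A_1=A_2$, $B_1\ne B_2$, and $A_jX_u=(\Delta X_u)B_j$ for $u\in T$. Let $v_1,v_2\in\C^2$ be unit vectors that are neither parallel nor orthogonal, and let $y_1,y_2$ be the dual basis. The idempotent $c=y_1v_1^*$ is not normal, and $y_2v_2^*=I-c$. Put
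\[
\tilde A=\sum_jA_j\ot v_jv_j^*,\quad\tilde B=\sum_jB_j\ot v_jv_j^*,\quad\tilde a=A_1\ot v_1v_1^*,\quad\tilde b=B_1\ot v_1v_1^* .
\]
Then $\tilde A$ and $\tilde B$ are positive definite with equal traces. We have $\tilde A^{-1}=\sum_jA_j^{-1}\ot y_jy_j^*$, and likewise for $\tilde B$. Hence $\tilde A^{-1}\tilde a=\tilde B^{-1}\tilde b=I\ot c$. So the space $\ce(\tilde a,\tilde b)$, formed with $\tilde\Delta=L_{\tilde A}R_{\tilde B}^{-1}$, is the commutant of $I\ot c$.

For $u\in T$ we have $\tilde\Delta(X_u\ot I)=\Delta X_u\ot I$, so that $\tilde X_u=X_u\ot I$. At the endpoints, $\tilde X_1=I$ and
\[
\tilde X_0=\tilde A^{-1}\tilde B=A_1^{-1}B_1\ot c+A_2^{-1}B_2\ot(I-c).
\]
All of these commute with $I\ot c$. On the other hand, $\tilde\Delta I=\tilde A\tilde B^{-1}$ belongs to $\ck(I)$, and
\[
[\,I\ot c,\ \tilde A\tilde B^{-1}]=(A_1B_1^{-1}-A_2B_2^{-1})\ot[c,c^*]\ne0 .
\]
This is a witness of size $6n$. \qed

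Theorems~\ref{thm:chan}(a) and \ref{thm:faith}, together with the trivial case of affine $g$, give the following.

\begin{cor}
An operator convex function detects reversibility in every dimension if and only if it is not rational. The same is true if only faithful states are considered.
\end{cor}

\section{Equality in the Carlen--Lieb inequality for arbitrary $K$}\label{sect:CL}

The function $\Upsilon_p(A)=\tr(K^*A^pK)^{1/p}$ is concave for $0<p<1$ and convex for $1<p\le2$ \cite{CL}. The cases of equality were described in \cite{JR} for the particular $K$ that yields the Minkowski inequalities. Theorem~\ref{thm:main} covers every $K$. Restricting $K$ to $(\ker K)^\perp$ does not change $\Upsilon_p$, so we may assume that $K$ is injective.

\begin{cor}
Let $K$ be injective, $A_j>0$ and $p\in(0,1)\cup(1,2)$. Then $\Upsilon_p(\sum_jA_j)=\sum_j\Upsilon_p(A_j)$ if and only if $K$ and the $A_j$ have the form \eqref{blocks}.
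\end{cor}

\pf We use the variational formula of \cite{CL}, in the form given in \cite[Section 4]{JR}:
\[
\tfrac1{p-1}\Big(\Upsilon_p(A)-\tfrac1p\tr K^*AK\Big)=\min_{B>0}\Big\{J_{g_p}(K,A,B)+\tfrac1p\tr B\Big\},
\]
where the minimum is attained at $B=(K^*A^pK)^{1/p}$. Let $B_j$ be the minimizer for $A_j$, and use $\sum_jB_j$ as a trial matrix for $\sum_jA_j$. Additivity of $\Upsilon_p$ then forces equality in \eqref{conv} for $g_p$, and \eqref{blocks} follows. Conversely, \eqref{blocks} gives
\[
\Upsilon_p(A_j)=\sum_i\tr\big(K^{(i)*}(A^{(i)})^pK^{(i)}\big)^{1/p}\;\tr D_j^{(i)},
\]
which is additive in the matrices $D_j^{(i)}$. \qed

\section{Final remarks}

For general $K$, Theorems~\ref{thm:main} and \ref{thm:sharp} decide, for every operator convex $g$ and every size of matrix, whether $J_g$ has the same equality conditions as the functions of Lieb and Ando.

For $K=I$ two gaps remain.
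\begin{itemize}
\item When $g(0^+)<\infty$, Theorem~\ref{thm:chan} leaves only the value $n(g)=d$ undecided. Part (c) shows that $d+1$ cannot be replaced by $d$ in general, but we do not know what happens for $d\ge3$.
\item For faithful states, and for $g(0^+)=\infty$, Theorems~\ref{thm:chan} and \ref{thm:faith} show that the threshold is linear in $d$, but they do not give its slope.
\end{itemize}

\appendix

\section{Proof of the key lemma}

Let $\cm\subseteq M_D$ be similar to a $*$-algebra. Let $n_i$ be the dimensions of its irreducible modules, and $m_i\ge1$ their multiplicities in $\C^D$. Define
\[
\phi(\cm)=\sum_in_i-\sum_im_i .
\]
This number is unchanged by similarities. Since $\sum_in_im_i=D$, we have $\phi(\cm)\le D-1$, with equality only for $\cm=M_D$.

Let $\cn\supseteq\cm$ be another such algebra, with dimensions $n_j'$ and multiplicities $m_j'$. Let $\Lambda$ be the inclusion matrix (see \cite[Chapter 2]{GHJ}): $\Lambda_{ij}$ is the multiplicity of the $i$-th irreducible module of $\cm$ in the $j$-th irreducible module of $\cn$. Then $n_j'=\sum_i\Lambda_{ij}n_i$ and $m_i=\sum_j\Lambda_{ij}m_j'$, so that
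\begin{equation}\label{incr}
\phi(\cn)-\phi(\cm)=\sum_in_i\Big(\sum_j\Lambda_{ij}-1\Big)+\sum_jm_j'\Big(\sum_i\Lambda_{ij}-1\Big).
\end{equation}
No row or column of $\Lambda$ vanishes, so every term is a non-negative integer. There are three ways in which \eqref{incr} can be at most $1$.

\begin{enumerate}
\item[(0)] Both sums vanish. Then $\Lambda$ is a permutation matrix and $\cm=\cn$.

\item[(1)] The first sum is $1$ and the second is $0$. Then each column of $\Lambda$ has a single non-zero entry, equal to $1$. The same is true of each row, except for one row which has two such entries and has $n_i=1$. Thus two distinct characters $\chi_1,\chi_2$ of $\cn$ agree on $\cm$, and $\dim\cm=\dim\cn-1$. Hence
\[
\cm=\{x\in\cn:\chi_1(x)=\chi_2(x)\}.
\]

\item[(2)] The first sum is $0$ and the second is $1$. Passing to commutants exchanges dimensions with multiplicities and transposes $\Lambda$. By case (1),
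\[
\cn'=\{y\in\cm':\chi_1(y)=\chi_2(y)\}
\]
for two characters $\chi_1,\chi_2$ of $\cm'$.
\end{enumerate}

We apply this to $\cm=\alpha_{1/2}(\cc_l)$ and $\cn=\cc_{l+1}$, noting that $\phi(\cm)=\phi(\cc_l)$. A character of a $*$-algebra satisfies $\chi(x^*)=\overline{\chi(x)}$, so the set on which two characters agree is again a $*$-algebra.

In cases (0) and (1), $\alpha_{1/2}(\cc_l)$ is therefore a $*$-algebra, and $\cc_l$ is stable by \eqref{test}.

In case (2), apply $\alpha_{-1/2}$. The commutant of $\alpha_{-1/2}(\cc_{l+1})$ is the set on which two characters of the $*$-algebra $\cc_l'$ agree, so it is a $*$-algebra. The algebra $\alpha_{-1/2}(\cc_{l+1})$ is similar to a $*$-algebra and hence equals its double commutant. So it is a $*$-algebra too, and $\cc_{l+1}$ is stable by \eqref{test}.

We have shown that
\[
\phi(\cc_{l+1})-\phi(\cc_l)\ \ge\ \begin{cases}1&\hbox{if $\cc_l$ is not stable,}\\2&\hbox{if neither $\cc_l$ nor $\cc_{l+1}$ is stable.}\end{cases}
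\]

Now let $D\ge2$ and suppose that $\cc_{D-1}$ is not stable. Then none of $\cc_1,\ldots,\cc_{D-1}$ is stable. In particular $h$ is not a scalar. The commutative algebra $\cc_1$ thus has $\sum_in_i\ge2$ and $\sum_im_i=D$, so $\phi(\cc_1)\ge2-D$. Therefore
\[
\phi(\cc_D)\ge(2-D)+2(D-2)+1=D-1,
\]
and $\cc_D=M_D$. For $D=1$ the only algebra is $\C$, which is stable. \qed

\end{document}
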